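# A quadratic criterion and a local–global principle for almost complex structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang reduced the existence of an almost complex structure on a stably almost complex $(n-1)$-connected $2n$-manifold to a divisibility condition or to one quadratic equation. We extend this reduction to all closed oriented manifolds. We then show that, unless an associated unimodular form is definite or has rank at most 3, the equation can be replaced by a congruence whose modulus depends only on the dimension. This removes the Diophantine conditions from Yang's theorem. As an application, every homotopy $\mathbb{CP}^n$ is almost complex; this was previously known for $n\le 6$.

## 1. Known results and new results

Throughout, $M$ is a closed connected oriented smooth $2n$-manifold, $n\ge2$, with Euler characteristic $\chi$. Almost complex structures are required to induce the given orientation. Let $\rho:\widetilde K(M)\to\widetilde{KO}(M)$ be realification, and put
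$$\mathcal E(M)=\{E\in\widetilde K(M):\rho E=[TM]-2n\}.$$
Thus $M$ is stably almost complex exactly when $\mathcal E(M)\neq\emptyset$.

### Known results

We use the following theorem of Sutherland and Thomas [Sut, T].

**(ST)** *A class $E\in\mathcal E(M)$ comes from an almost complex structure if and only if $c_n(E)[M]=\chi$.*

In coordinates on $\mathcal E(M)$, this is a Diophantine equation of degree up to $n$. Explicit criteria are known in low dimensions, for example Wu's in dimension 4 [W] and Heaps's in dimension 8 [He].

Yang [Y, Theorem 2] proved that a stably almost complex $(n-1)$-connected $M$, $n\ge3$, is almost complex if and only if:

* for $n\equiv1$ or $3\pmod 4$: $\chi$ is divisible by $2(n-1)!$ or $(n-1)!$ respectively;
* for $n\equiv0\pmod4$: $(4p_{n/2}-p_{n/4}^2)[M]=8\chi$;
* for $n\equiv2\pmod4$: the equation
$$((n/2-1)!)^2\,x^2[M]=2\chi+p_{n/2}[M]\tag{1}$$
has a solution $x\in H^n(M;\mathbb Z)$, which for $n\equiv2\pmod 8$ must reduce mod 2 to Wall's tangential invariant.

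Yang also determined which of these manifolds are stably almost complex. That criterion was simplified by Bowden, Crowley and Stipsicz [BCS, Theorem 5.7]. Later work treats manifolds with the same pattern of rational Betti numbers [Su] and particular connected sums [GK, AM, Ma].

Libgober and Wood [LW] showed that every homotopy $\mathbb{CP}^4$ is almost complex. Mills [Mi] proved the same for $n\le6$ and recorded the general case as open.

### New results

Let $H=H^{\rm even}(M;\mathbb Z)/\text{torsion}$. Let $h\mapsto\bar h$ be the involution of $H\otimes\mathbb Q$ that acts by $(-1)^j$ in degree $2j$. For $n$ even, put
$$L=\bigoplus_i H^{4i+2}(M;\mathbb Z)/\text{torsion},\qquad x\cdot y=(xy)[M].$$
By Poincaré duality this is a unimodular symmetric lattice. Taking square roots with constant term 1, define
$$P=\sqrt{1-p_1+p_2-\cdots},\qquad \Delta(M)=2\chi-2P[M],$$
$$v(E)=\sqrt{c(E)}-\overline{\sqrt{c(E)}}\in L\otimes\mathbb Q,\qquad V(M)=v(\mathcal E(M)).$$
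For every $n$ set
$$D=1!\,2!\cdots n!,\qquad N=4^{n+1}D .$$

**Theorem A.** *Let $n$ be even. Then $M$ is almost complex if and only if some $v\in V(M)$ satisfies*
$$v\cdot v=\Delta(M).\tag{2}$$
*The set $V(M)$ is a finite union of cosets of $NL$. If $E_0\in\mathcal E(M)$ and $z_1,\dots,z_k$ generate $\ker\rho$, these cosets are represented by the vectors $v(E_0+\sum t_iz_i)$ with $0\le t_i<T:=2\cdot4^n\,n!\,N$.*

There is no hypothesis on connectivity or torsion. In dimension 4, $v=c_1$ and (2) is Wu's equation. For $(n-1)$-connected $M$, (2) is Yang's equation in both even cases.

Solvability of one quadratic equation in integers is decidable [Si]. So Theorem A decides existence from the cohomology ring and the Chern classes of $E_0,z_1,\dots,z_k$. Usually, however, no equation has to be solved.

**Theorem B (local–global principle).** *Suppose that $n$ is odd, or that $n$ is even and $L$ is indefinite of rank at least 4. The following are equivalent.*

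1. *$M$ is almost complex.*
2. *For each prime $p\le n$ and each $j$, some $E\in\mathcal E(M)$ has $c_n(E)[M]\equiv\chi\pmod{p^j}$.*
3. *Some $E\in\mathcal E(M)$ has $c_n(E)[M]\equiv\chi\pmod{2N^2}$.*

*If $n$ is even and these conditions hold, the almost complex structures on $M$ have infinitely many different rational total Chern classes.*

The case of odd $n$ is classical (see [AM, §2]); the even case is new. Note that $L$ is indefinite as soon as $b_{4i+2}(M)\ne0$ for some $4i+2\neq n$. The modulus is not claimed to be optimal.

The next theorem solves equation (1), and allows one less degree of connectivity.

**Theorem C.** *Let $n\equiv2\pmod4$, $n\ge6$, and $F=((n/2-1)!)^2$. Let $M$ be stably almost complex. Suppose that $M$ is $(n-1)$-connected, or that it is $(n-2)$-connected with indefinite intersection form.*

*For $n\equiv2\pmod 8$, the class $\omega\in L/2L$ of $\operatorname{ch}_{n/2}(E)$ is independent of $E\in\mathcal E(M)$. Put $\mu=\frac12x\cdot x \bmod 2$, where $x$ is any lift of $\omega$.*

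*Then $M$ is almost complex if and only if*
$$\begin{cases}\chi\equiv0\pmod F,& n\equiv6\pmod 8,\\ \chi\equiv0\pmod{4F},& n\equiv2\pmod8,\ \omega=0,\\ \chi\equiv\mu F\pmod{2F},& n\equiv2\pmod8,\ \omega\ne0.\end{cases}$$

For $(n-1)$-connected $M$ the stable hypothesis holds automatically in these dimensions [Y, Theorem 1], and $\omega$ is Wall's invariant. For example, a 5-connected 12-manifold is almost complex exactly when $b_6\equiv2\pmod4$.

If instead $4\mid n$ and $M$ is $(n-2)$-connected, then $L=0$. Theorem A then shows that Yang's criterion holds unchanged.

**Theorem D.** *Every closed smooth manifold with the oriented homotopy type of $\mathbb{CP}^n$ is almost complex.*

Like Yang's Theorem 2, Theorems A–C concern the passage from stable to genuine almost complex structures. They do not give a new general criterion for stable existence.

## 2. Proof of Theorem A

In this section Chern classes are taken modulo torsion. Let $H^+\subset H$ be the ideal of elements of positive degree.

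**Lemma 1.** *Every element of $1+DH^+$ equals $c(z)$ for some $z\in\widetilde K(M)$.*

*Proof.* Let $Y$ be the homotopy fibre of
$$(c_2,c_3,\dots):BSU\to\prod_{j\ge1}K(\mathbb Z,2j+2).$$
By Bott's divisibility theorem this map is multiplication by $\pm j!$ on $\pi_{2j+2}$. So $\pi_{2j+1}Y=\mathbb Z/j!$, and the even homotopy groups of $Y$ vanish. There is an exact sequence of groups
$$[\Sigma^2M,BSU]\to\bigoplus_{j=1}^n H^{2j+2}(\Sigma^2M;\mathbb Z)\to[\Sigma M,Y].$$
The Postnikov tower of $Y$ filters the last group by subquotients of the groups $H^{2j+1}(\Sigma M;\mathbb Z/j!)$, $j\le n$. Its exponent therefore divides $D$. Hence the image of the first map contains all multiples of $D$.

Products vanish on a suspension, so $c_{j+1}=\pm j!\operatorname{ch}_{j+1}$ there. By Bott periodicity, we can thus find $z\in\widetilde K(M)$ for which the classes $j!\operatorname{ch}_j(z)$, $1\le j\le n$, are any prescribed multiples of $D$. In particular,
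$$\log c(z)=\sum_j(-1)^{j-1}(j-1)!\operatorname{ch}_j(z)$$
can be any element of $DH^+$. Finally, $\log(1+Dh)=\sum_{i\le n}\pm D^ih^i/i$ lies in $DH^+$ for $h\in H^+$. ∎

**The equation.** Let $E\in\mathcal E(M)$. Write $s=\sqrt{c(E)}=s_0+w$, where $\bar s_0=s_0$ and $\bar w=-w$. Then $v(E)=2w$.

Since $c(E)\overline{c(E)}=P^2$, we have $s\bar s=P$, that is, $s_0^2=P+w^2$. The invariant part of $c(E)=s^2$ is therefore $s_0^2+w^2=P+2w^2$. As $n$ is even,
$$c_n(E)[M]=P[M]+\tfrac12\,v(E)\cdot v(E).\tag{3}$$
With (ST), this proves the first assertion.

**Periodicity.** We show that $v(E)+Ny\in V(M)$ for every $y\in L$.

Let $A=\bigoplus_j4^{-j}H^{2j}$. This is a graded subring of $H\otimes\mathbb Q$. Its positive-degree ideal $A^+$ is nilpotent, and
$$H^+\subset4A^+,\qquad 4^nA\subset H.$$
The series $\sqrt{1+4t}$ has integer coefficients, so $s,s_0\in1+A^+$ and $w\in A^+$.

Put $K=4^nD$ and $w'=w+2Ky$. Since $s_0$ is a unit of $A$,
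$$P+w'^2=s_0^2+4K(wy+Ky^2)=s_0^2(1+4Kh)$$
for some $h\in A^+$. Hence $s_0':=\sqrt{P+w'^2}$ is invariant under the involution and congruent to $s_0$ modulo $KA^+$.

Let $s'=s_0'+w'$ and $g=s'/s$. Then $s'\bar{s'}=P$, so
$$g\bar g=1,\qquad g\in1+KA^+\subset1+DH^+ .$$
By Lemma 1, $g=c(z)$ for some $z$. The conjugate class $\bar z$ has the same realification as $z$, so $E'=E+z-\bar z$ lies in $\mathcal E(M)$. Moreover
$$c(E')=s^2g/\bar g=s^2g^2=s'^2.$$
Thus $v(E')=2w'=v(E)+Ny$.

**Finiteness.** For $1\le i\le n$, the number $\binom{T/2}{i}$ is divisible by $4^nN$. So for $z\in\ker\rho$,
$$\sqrt{c(Tz)}=c(z)^{T/2}\in1+4^nNH^+.$$
Since $4^ns\in H$, it follows that $v(E+Tz)\equiv v(E)\pmod{NL}$. ∎

## 3. Proof of Theorem B

The next lemma belongs to the classical theory of strong approximation for indefinite forms, due to Eichler and Kneser. We give an elementary proof with an explicit modulus.

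**Lemma 2.** *Let $L$ be an indefinite unimodular lattice of rank at least 4. Let $v_0\in L\otimes\mathbb Q$, let $m$ be a positive integer, and let $\Delta\in v_0\cdot v_0+4m^2\mathbb Z$. Then infinitely many $v\in v_0+mL$ satisfy $v\cdot v=\Delta$.*

*Proof.* By the classification of indefinite unimodular lattices [Se, Ch. V], $L$ has an orthogonal summand that is a hyperbolic plane or $\langle1\rangle\oplus\langle-1\rangle$. So there are isotropic $e_1,e_2\in L$ with $e_1\cdot e_2=h\in\{1,2\}$ whose orthogonal complement $L'$ is unimodular of rank at least 2.

Write $v_0=x_0e_1+y_0e_2+z_0$. Replacing $(v_0,m,\Delta)$ by $(dv_0,dm,d^2\Delta)$ for a suitable integer $d$, we may assume that $x_0,y_0\in\mathbb Z$, $z_0\in L'$, and $m$ is even. It suffices to find infinitely many solutions in $\mathbb Z^2\oplus L'$ of
$$2hxy+z\cdot z=\Delta,\qquad (x,y,z)\equiv(x_0,y_0,z_0)\pmod m.\tag{4}$$
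By hypothesis, $\Delta=2h(x_0y_0+m^2t)+z_0\cdot z_0$ for some $t\in\mathbb Z$.

*Local solutions.* Let $p\mid m$. Over $\mathbb Z_p$, we solve (4) by taking $z=z_0$ and
$$(x,y)=\begin{cases}(x_0,\ y_0+m^2t/x_0)&\text{if } x_0\notin m\mathbb Z_p,\\ (m,\ (x_0y_0+m^2t)/m)&\text{if } x_0,y_0\in m\mathbb Z_p,\\ (x_0+m^2t/y_0,\ y_0)&\text{otherwise.}\end{cases}$$
Only in the last case can $x$ vanish, and then $y_0\ne0$. If this happens, perturb $z$ slightly so that $z\cdot z$ changes, and solve again for $x$. We obtain a $p$-adic solution $(x_p,y_p,z_p)$ of (4) with $x_p\ne0$.

*Global solutions.* Put $g=\prod_{p\mid m}p^{\operatorname{ord}_p x_p}$ and $K=2hgm$. Every prime factor of $K$ divides $m$. By Dirichlet's theorem, infinitely many primes $\ell\nmid m$ satisfy $\ell\equiv x_p/g\pmod{K\mathbb Z_p}$ for all $p\mid m$.

A nondegenerate form of rank at least 2 over $\mathbb F_\ell$ takes every value. So we can choose $z\in L'$ with $z\cdot z\equiv\Delta\pmod \ell$ and with $z\equiv z_p$ modulo $K$ at each $p\mid m$. Set
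$$x=g\ell,\qquad y=\frac{\Delta-z\cdot z}{2hx}.$$
Then $y$ is integral at every prime not dividing $m$. At $p\mid m$ we have
$$\Delta-z\cdot z\equiv2hx_py_p\equiv2hxy_p\pmod{K\mathbb Z_p},$$
so $y\equiv y_p\pmod{m\mathbb Z_p}$. Thus $(x,y,z)$ solves (4). Different primes $\ell$ give different solutions. ∎

*Proof of Theorem B.* The implication 1⇒2 follows from (ST).

For 2⇒3, take $E_0\in\mathcal E(M)$ and generators $z_i$ of $\ker\rho$. The function $t\mapsto c_n(E_0+\sum t_iz_i)[M]$ is an integer-valued polynomial, so it is $p$-adically continuous for every $p$. The prime factors of $2N^2$ are at most $n$. The Chinese remainder theorem now gives 3.

Assume 3. If $n$ is odd, let $z$ be the pullback of a generator of $\widetilde K(S^{2n})$ under a map of degree one. Adding $z-\bar z$ to $E$ changes $c_n(E)[M]$ by $\pm2(n-1)!$, which divides $2N^2$. So (ST) gives 1.

If $n$ is even, (3) gives $\Delta(M)\in v(E)\cdot v(E)+4N^2\mathbb Z$. By Lemma 2, equation (2) has infinitely many solutions in $v(E)+NL$, and this coset lies in $V(M)$. By (3) and (ST), each solution comes from an almost complex structure. Different solutions have different rational total Chern classes. ∎

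**Remark.** The hypothesis on $L$ cannot simply be omitted. For $M=4\mathbb{CP}^2\,\#\,7(S^1\times S^3)$, equation (2) asks for four odd squares with sum $-4$. This is solvable modulo every integer, but not in $\mathbb Z$. I do not know whether the rank bound can be lowered for indefinite $L$.

## 4. Proof of Theorem C

The manifold $M$ has the homotopy type of a complex with cells in dimensions $0,n-1,n,n+1,2n$. So $L=H^n(M;\mathbb Z)/\text{torsion}$. The form is even, because the Wu class of a spin manifold vanishes in degrees not divisible by 4. In particular $\mu$ will be well defined.

Every $z\in\widetilde K(M)$ is trivial on the $(n-1)$-skeleton. It therefore has an Atiyah–Hirzebruch leading term in $H^n(M;\mathbb Z)$, whose image in $L$ is $x(z)=\operatorname{ch}_{n/2}(z)$. Every leading term occurs, since the odd cohomology vanishes above degree $n+1$.

We have $v(E)=c_{n/2}(E)=(n/2-1)!\,x(E)$. So (2) is equation (1), with $x$ ranging over $x(\mathcal E(M))$.

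**The range of $x$.** Let $n\equiv6\pmod8$. Then $\widetilde{KO}$ of the $(n+1)$-skeleton is zero, and $\rho$ is onto for $S^{2n}$. Any $z$ can therefore be moved into $\mathcal E(M)$ by adding a class from the top cell. Hence $x(\mathcal E(M))=L$.

Let $n\equiv2\pmod8$. On $\pi_n$, the map $\rho$ is reduction mod 2. No differential hits $H^n(M;\pi_nBO)$ in the reduced spectral sequence, because $M$ is $(n-2)$-connected. So $\rho z=0$ implies $x(z)\in2L$. Conversely, $x(z-\bar z)=2x(z)$. Hence $x(\mathcal E(M))$ is exactly one coset $\omega$ of $2L$.

**The Pontryagin term.** The only possibly nonzero Pontryagin class is $p_{n/2}$. Put $\lambda=p_{n/2}[M]/(n-1)!$. Up to sign, $\lambda$ is the index of the Dirac operator twisted by $TM\otimes\mathbb C-2n$, so it is an integer.

The genus $\hat A(M)=\pm\lambda B_n/(2n)$ is also an integer, where $B_2=\frac16,\ B_4=-\frac1{30},\dots$ are the Bernoulli numbers. By von Staudt's theorem, $B_n/(2n)$ has 2-adic valuation $-3$. Thus $8\mid\lambda$. Since $F\mid(n-2)!$, equation (1) takes the form
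$$\tfrac12\,x\cdot x=\chi/F+4j\tag{5}$$
for a fixed integer $j$.

**Necessity.** The left side of (5) is an integer. For $x\in\omega$ it is congruent to $\mu$ mod 2, and for $x\in2L$ it is divisible by 4.

**Sufficiency.** If $M$ is $(n-1)$-connected, then $4\mid F\mid\chi$ gives $b_n\equiv2\pmod4$. A definite even unimodular lattice has rank divisible by 8. So under either hypothesis $L$ is indefinite, and it contains a hyperbolic plane.

Hence $\frac12x\cdot x$ takes every integer value on $L$, and every multiple of 4 on $2L$. This settles the first two cases.

Now let $\omega\ne0$. If $L$ is the hyperbolic plane, we may assume that $\omega$ contains the vectors $(1,t)$ with $t\equiv\mu\pmod 2$. These have $\frac12x\cdot x=t$, so (5) is solvable.

Otherwise $L$ has rank at least 4. Choose $x_0\in\omega$ and $y\in L$ with $x_0\cdot y$ odd. For $x=x_0+2sy$,
$$\tfrac12\,x\cdot x=\tfrac12\,x_0\cdot x_0+2\,(s\,x_0\cdot y+s^2\,y\cdot y).$$
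As $y\cdot y$ is even, the bracket takes every value mod 4. So (5) is solvable mod 8 with $x\in\omega$. Lemma 2 with $m=2$ gives an exact solution. ∎

## 5. Proof of Theorem D

By [Mi] we may assume $n\ge7$. Write $H^*(M)=\mathbb Z[x]/(x^{n+1})$ with $x^n[M]=1$. Realification is onto for $\mathbb{CP}^n$ [Mi, Proposition 2.1], so there is some $E\in\mathcal E(M)$. Line bundles generate $K(M)$, so
$$c:=c(E)=\prod_{a\in\mathbb Z}(1+ax)^{m_a},$$
a finite product with integer exponents. Write $c_i=[x^i]c$ for the coefficient of $x^i$. We use three classical facts.

* Stiefel–Whitney classes are homotopy invariant, so $c\equiv(1+x)^{n+1}\pmod2$.
* For odd $p$, Wu's mod $p$ characteristic class, defined by Steenrod powers on the Thom class, is homotopy invariant [MS, §19]. With $d=\sum_{p\nmid a}m_a$, this says
$$(1+x^{p-1})^d\equiv(1+x^{p-1})^{n+1}\pmod p.\tag{6}$$
* For even $n$, every stably almost complex $2n$-manifold satisfies Hirzebruch's congruence $c_n\equiv(-1)^{n/2}\operatorname{sign}\pmod4$. Indeed, its $\chi_y$-genus is an integral palindromic polynomial with values $c_n$ at $y=-1$ and $\operatorname{sign}$ at $y=1$. Here this gives $c_n\equiv n+1\pmod4$.

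For even $n\ge8$ the lattice $L$ is indefinite of rank $n/2\ge4$. So Theorem B applies for every $n\ge7$, and we may work at one prime $p$.

Let $R=\mathbb Z_p[x]/(x^{n+1})$. Let $G$ be the closed subgroup of $1+xR$ generated by
$$g_a=\frac{1+ax}{1-ax},\qquad a\in\mathbb Z.$$
Each $g_a$ is the Chern class of a line bundle minus its conjugate, which is an element of $\ker\rho$. It therefore suffices to prove:

**Claim.** *Some $g\in G$ satisfies $[x^n](cg)=n+1$.*

In proving this we may replace $c$ by any element of $cG$.

### 5.1 Successive approximation, and the prime 2

The Claim holds whenever
$$1+p^eh\in G,\qquad p^e>2,\qquad [x^n](ch)\in\mathbb Z_p^\times,\qquad c_n\equiv n+1\pmod{p^e}.\tag{7}$$
Indeed, $(1+p^eh)^{p^i}\equiv1+p^{e+i}h\pmod{p^{e+i+1}}$, so $c_n$ can be corrected one digit at a time.

Let $p=2$. If $n$ is odd, then $c_n$ is even, and multiplication by $g_1$ changes it by $2[x^{n-1}](c/(1-x))\equiv2n\equiv2\pmod4$. So for either parity of $n$ we may assume $c_n\equiv n+1\pmod4$.

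Now $g_3/g_1=1+4h$ with $h=x/((1-3x)(1+x))$, and
$$[x^n](ch)\equiv[x^{n-1}](1+x)^{n-1}=1\pmod2.$$
Thus (7) holds.

### 5.2 Tools for odd primes

For odd $k$ with $1\le k\le p-2$, put
$$\theta_k=k\sum_{i\equiv k\ (\mathrm{mod}\ p-1)}\frac{x^i}{i}.$$
The group $G$ contains $g_a^s$ for all $a,s\in\mathbb Z_p$, and
$$\sum_{a^{p-1}=1}a^{-k}\log g_a=2(p-1)\theta_k/k.$$
So $\exp(s\theta_k)\in G$ for all $s\in\mathbb Z_p$.

**Lifting.** Suppose $\psi_1,\dots,\psi_l\in R$ are $\mathbb Z_p$-multiples of various $\theta_k$. Suppose their reductions mod $p$ are divisible by $x^t$, where $pt>n$.

Write $\psi_i=p\psi_i'+\psi_i''$ with $x^t\mid\psi_i''$. The series $\exp(p\sum s_i\psi_i')$ is integral and congruent to 1 mod $p$. The series $\exp(\sum s_i\psi_i'')$ stops before the $p$-th power. Hence
$$[x^n]\,c\exp\Big(\sum s_i\psi_i\Big)\in\mathbb Z_p[s_1,\dots,s_l],$$
and its reduction $\Phi$ mod $p$ is computed with the truncated exponential.

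Call $\Phi$ *good* if it takes every value in $\mathbb F_p$ at a point of $\mathbb F_p^l$ with nonzero gradient. If $\Phi$ is good, Hensel's lemma proves the Claim.

**Reduction of degree.** For a power $Q\le n$ of $p$, put $\nu=\lfloor n/Q\rfloor$, $y=x^Q$, and
$$f(y)=\sum_{i=0}^{\nu}f_iy^i,\qquad f_i=c_{n-\nu Q+iQ}\bmod p.$$
Then $[x^n]\,c\,h(x^Q)\equiv[y^\nu]\,fh$ for every series $h$. Replacing $c$ by $cg^Q$ replaces $f$ by $f\cdot g(y)$.

We can arrange $f_0\ne0$. Indeed, the $\mathbb F_p$-span of $G$ is a subalgebra of $R/p$ containing $g_1-1=2x+\cdots$, so it is all of $R/p$. Hence $cG$ also spans $R/p$. Scaling does not affect goodness, so we normalize $f_0=1$. Multiplying $f$ by powers of $g_1(y)$ makes $f_1$ arbitrary and preserves $f_2-f_1^2/2$.

From now on, $q$ is the power of $p$ with $q\le n<pq$.

### 5.3 The case $\lfloor n/q\rfloor\ne2$

Take $Q=q$. Then $q\theta_k$ lies in $R$ and reduces to $y^k$.

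If $\nu$ is odd, $\psi=q\theta_\nu$ gives $\Phi=f_\nu+s$. If $\nu\ge4$ is even, arrange $f_1\ne0$; then $\psi=q\theta_{\nu-1}$ gives $\Phi=f_\nu+f_1s$. Both polynomials are good.

It remains to treat $2q\le n<3q$. Here $q\ge p$, because $n\geq 7$.

### 5.4 The remaining case for $p=3$

By (6), $d\equiv n+1\pmod{3q}$. Also $(1+x)^{3q}\equiv1\pmod 3$. Multiplying by a power of $g_1$, we may therefore assume
$$c\equiv(1+x)^{n-5}(1-x)^6\pmod3.$$
Then $c_n\equiv n-11\equiv n+1$. We have $g_4/g_1=1+3h$ with $h=2x/((1-4x)(1+x))$, and
$$[x^n](ch)\equiv2[x^{n-1}](1+x)^{n-6}(1-x)^5=-2\pmod 3.$$
Thus (7) holds.

### 5.5 The remaining case for $p\ge5$

Take $Q=q/p$, so that $\nu=2p+r$ with $0\le r<p$. The element $q\theta_1$ reduces to $y^p$; we call its variable $u$.

The only odd multiple of $q$ that is at most $n$ is $q$, and $q\equiv1\pmod{p-1}$. So for odd $k$ with $3\le k\le p-2$, the element $Q\theta_k$ lies in $R$. It reduces to
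$$\varphi_k=\theta_k(y)=y^k\big(1+O(y^{p-1})\big).$$
All these reductions are divisible by $x^{3Q}$, and $3Qp>n$. The lifting statement of §5.2 therefore applies.

Multiplication by $\exp(s\varphi_k)$ fixes $f_0,\dots,f_{k-1}$. It lets us prescribe $f_k$, or instead $f_{k+1}$ if $f_1\ne0$.

It is enough to reach
$$f_r=0,\qquad f_{p+r}\ne0,\tag{8}$$
since then $\Phi(u)=f_\nu+f_{p+r}u$ is good. We repeatedly use that a nonzero polynomial of degree less than $p$ takes a nonzero value over $\mathbb F_p$.

**(a) $1\le r\le p-3$ and $r\ne2$.** Arrange $f_r=0$, with $f_1\ne0$ if $r$ is even. Let $k$ be the least odd integer greater than $r$. Multiplication by $\exp(s\varphi_k+s'\varphi_{p-2})$ preserves $f_r=0$. In the new $f_{p+r}$, the coefficient of $ss'$ is $f_{r+2-k}$, which is $f_0$ or $f_1$ and is nonzero. This gives (8).

**(b) $r=p-2+\epsilon$ with $\epsilon\in\{0,1\}$, and $p\ge11$.** Arrange $f_1\ne0$ and put $\kappa=f_{2+\epsilon}/f_\epsilon$. Use $\varphi_5$ or $\varphi_7$ to choose $f_{6+\epsilon}$ so that
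$$\delta:=f_{6+\epsilon}-2\kappa f_{4+\epsilon}+\kappa^2f_{2+\epsilon}\ne0.$$
Then use $\varphi_{p-2}$ to make $f_r=0$.

Multiplication by $\exp(s(\varphi_{p-4}-\kappa\varphi_{p-2}))$ preserves $f_r=0$, by the choice of $\kappa$ and because $2(p-4)>r$. In the new $f_{p+r}$, the coefficient of $s^2$ is $\delta/2$. This gives (8).

**(c) $p=7$ and $r=5,6$.** Arrange $f_1\ne0$ and multiply by $\exp(s\varphi_3+s'\varphi_5)$. The equation $f_r=0$ determines $s'$ as a polynomial in $s$. Its degree is at most 1 for $r=5$, and exactly 2 for $r=6$.

The new $f_{7+r}$ involves only monomials $s^as'^b$ with $3a+5b\le7+r$. After substitution it has degree exactly 4 for $r=5$, from the term $s^4/24$. It has degree exactly 5 for $r=6$, from the term $ss'^2/2$. This gives (8).

**(d) $r=0,2$, except for $(p,r)=(5,2)$.** Arrange $f_1f_r\ne0$. For $r=2$ this excludes at most three values of $f_1$. Form $\Phi(u,s)$ from $y^p$ and $\varphi_{p-2}$.

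If $p>r+6$, then $\Phi$ has degree 2, with quadratic part
$$\tfrac12\,(f_ru^2+2f_{r+2}us+f_{r+4}s^2).$$
Using $\varphi_{r+3}$ beforehand, choose $f_{r+4}$ so that $f_{r+2}^2-f_rf_{r+4}=1$. In suitable affine coordinates $\Phi=XY+\text{const}$, which is good.

Otherwise $(p,r)$ is $(5,0)$ or $(7,2)$. Then $\Phi=\frac12f_ru^2+B(s)u+A(s)$, where $\deg B\le1$ and $A$ has leading term $f_1s^3/6$. Every level set is thus a Weierstrass cubic. A smooth one has at least $p-2\sqrt p>0$ affine points, by Hasse's bound. A singular one has at least $p-2$ nonsingular affine points. So $\Phi$ is good.

### 5.6 The last cases: $p=5$ and $r=2,3,4$

Say that $f$ has *type* $\tau\in\mathbb F_5$ if it is a nonzero constant times $\prod_{a\in\mathbb F_5^\times}(1+ay)^{e_a}$, with integer exponents satisfying $\sum e_a\equiv\tau$.

**Reduction to type $\nu$ or $\nu+1$.** We choose $c$ afresh in its orbit. By (6), and after multiplying by powers of $g_1$ and $g_2$,
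$$c\equiv(1+x)^{m_1}(1+2x)^{m_2}\pmod 5,\qquad m_1+m_2\equiv n+1\pmod{5Q}.$$
If $Q=1$, then $f$ has type $\nu+1$.

If $Q>1$, write $n=\nu Q+n_0$ and $m_a=t_a+Qm_a'$, with $0\le t_1<Q$ and $1\le t_2\le Q$. Then for some $\epsilon\in\{0,1\}$,
$$t_1+t_2=n_0+1+\epsilon Q,\qquad m_1'+m_2'\equiv\nu-\epsilon\pmod 5.$$
The next-to-leading coefficient of a product $\prod(1+a_ix)$ is $\prod a_i\cdot\sum a_i^{-1}$. For $(1+x)^{t_1}(1+2x)^{t_2}$ we can make it nonzero, replacing one factor $1+2x$ by $1-2x$ if necessary. Then
$$f=h(y)(1+y)^{m_1'}(1+2y)^{m_2'},$$
where $h$ is a nonzero polynomial of degree exactly $\epsilon$.

So either $f$ has type $\nu$, or $f/y$ has type $\nu-1$. In the second case replace $(f,\nu)$ by $(f/y,\nu-1)$, which leaves $\Phi$ unchanged. If this gives $\nu=11$, case (a) applies. We are left with $\nu=10+r$, $r\in\{2,3,4\}$, and type $\tau\in\{r,r+1\}$.

**A finite check.** Normalize $f_0=1$ and put $\sigma_i=\sum e_aa^i\in\mathbb F_5$. Logarithmic differentiation gives
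$$(1-y^4)\,yf'=(\sigma_1y-\sigma_2y^2+\sigma_3y^3-\tau y^4)f.$$
Equivalently, with $f_i=0$ for $i<0$,
$$if_i=\sigma_1f_{i-1}-\sigma_2f_{i-2}+\sigma_3f_{i-3}+(i+1-\tau)f_{i-4}.\tag{9}$$

Multiplication by $g_1(y)$ and $g_2(y)$ changes $(\sigma_1,\sigma_3)$ by $(2,2)$ and $(4,1)$ respectively, and fixes $\sigma_2$ and $\tau$. So $\sigma_1$ and $\sigma_3$ can be prescribed. Multiplication by a power of $g_1(y)^5$ then makes $f_5=0$. Now (9) determines $f_1,\dots,f_9$.

The substitution $y\mapsto2y$ changes the sign of $\sigma_2$. It preserves the type and our set of operations, and it only rescales $\Phi$ and its variables. So we need only consider $\sigma_2$ up to sign.

In the table, each entry is a choice of $(\sigma_1,\sigma_2,\sigma_3)$ for which (9) gives $f_r=0$, followed by the resulting value of $f_{5+r}$.

| $r$ | $\tau$ | $\sigma_2=0$ | $\sigma_2=\pm1$ | $\sigma_2=\pm2$ |
|---|---|---|---|---|
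| 2 | 2 | (0,0,1): 2 | (1,1,2): 2 | see below |
| 2 | 3 | (0,0,1): 4 | (1,1,2): 4 | see below |
| 3 | 3 | (1,0,2): 1 | (1,1,1): 3 | (1,3,4): 1 |
| 3 | 4 | (1,0,2): 3 | (1,1,1): 1 | (1,3,4): 3 |
| 4 | 4 | (1,0,1): 4 | (1,1,2): 4 | (1,2,1): 4 |
| 4 | 0 | (1,0,3): 1 | (1,1,4): 1 | (1,2,3): 2 |

All these entries satisfy (8).

In the two remaining cases take $(\sigma_1,\sigma_2,\sigma_3)=(1,2,0)$. Then
$$(f_1,\dots,f_9)=\begin{cases}(1,2,0,1,0,3,4,0,3),&\tau=2,\\ (1,2,0,2,0,4,2,2,2),&\tau=3.\end{cases}$$
Since $\varphi_3=y^3+4y^7+3y^{11}$, we get
$$\Phi=[y^{12}]\,f\exp(uy^5+s\varphi_3)=(u+B/2)^2+f_{12}+A+B^2,$$
where
$$B=f_7+(f_4+4)s+3s^2,\qquad A=(f_9+3)s+3(f_6+1)s^2-s^4.$$
At $s=0,1,2,3,4$, the values of $A+B^2$ are $1,1,0,1,4$ for $\tau=2$, and $4,0,0,3,0$ for $\tau=3$. In both cases, adding the nonzero squares $\pm1$ gives all of $\mathbb F_5$. So every value of $\Phi$ is taken at a point where $\partial\Phi/\partial u\ne0$, and $\Phi$ is good.

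This proves the Claim for every prime. Theorem D now follows from Theorem B. ∎

## References

[AM] M. Albanese, A. Milivojević, *Connected sums of almost complex manifolds, products of rational homology spheres, and the twisted spin$^c$ Dirac operator*, arXiv:1905.01760.

[BCS] J. Bowden, D. Crowley, A. Stipsicz, *The topology of Stein fillable manifolds in high dimensions II*, with an appendix by B. Kellner, arXiv:1409.7504.

[GK] O. Goertsches, P. Konstantis, *Almost complex structures on connected sums of complex projective spaces*, Ann. K-Theory 4 (2019), 139–149.

[He] T. Heaps, *Almost complex structures on eight- and ten-dimensional manifolds*, Topology 9 (1970).

[LW] A. Libgober, J. Wood, *Uniqueness of the complex structure on Kähler manifolds of certain homotopy types*, J. Differential Geom. 32 (1990).

[Ma] S. Mandal, *Complex and stable complex structures on real vector bundles over connected sums of quaternionic projective planes*, arXiv:2609.27929.

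[Mi] K. Mills, *Almost complex structures on homotopy complex projective spaces*, arXiv:2201.07176.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton, 1974.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[Si] C. L. Siegel, *Zur Theorie der quadratischen Formen*, Nachr. Akad. Wiss. Göttingen (1972).

[Su] Z. Su, *Almost complex manifold with Betti number $b_i=0$ except $i=0,n/2,n$*, arXiv:2204.04800.

[Sut] W. Sutherland, *A note on almost complex and weakly complex structures*, J. London Math. Soc. 40 (1965).

[T] E. Thomas, *Complex structures on real vector bundles*, Amer. J. Math. 89 (1967).

[W] W.-T. Wu, *Sur les classes caractéristiques des structures fibrées sphériques*, Hermann, 1952.

[Y] H. Yang, *Almost complex structures on $(n-1)$-connected $2n$-manifolds*, arXiv:1110.1798.
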